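\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,mathtools,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\upd{\textup{d}}
\newcommand\upe{\textup{e}}
\newcommand\upi{\textup{i}}
\newcommand\upT{\textup{T}}
\newcommand\upp{\textup{per}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand\caC{\mathcal{C}}
\newcommand\caF{\mathcal{F}}
\newcommand\caG{\mathcal{G}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\cro}{cr}

\title[A Faber--Krahn inequality in space and time]{A Faber--Krahn inequality in space and time for periodic--parabolic principal eigenvalues}
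\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies the effect of rearrangements in time on principal eigenvalues of time periodic parabolic operators. We prove that the Dirichlet principal eigenvalue of the heat operator in a periodically moving domain does not increase when the sections are replaced by concentric balls of the same volumes and the radii are rearranged symmetrically in time. For smooth domains, equality holds only for translates of the rearranged domain. An analogous inequality holds for the generalized principal eigenvalues of a class of tridiagonal cooperative operators. The proof relies on a positivity property of planar loop configurations, and it matters that the seasons act at the boundary. Indeed, for a potential $c(t)V(x)$ on the circle, with $V$ symmetric decreasing, we show that the rearrangement inequality in time is false, although it holds up to an error that is exponentially small in the period.
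\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a diffusing population survives is usually decided by a principal eigenvalue, and rearrangement inequalities tell which environments make this eigenvalue smallest. In the space variable the answer is classical: the habitat should be gathered in one round piece. Much less is known in the time variable, in which the operator is of first order and has no Rayleigh quotient. In this paper we prove a Faber--Krahn inequality that rearranges space and time together, and we show that its natural counterpart for potentials fails.

Section 1 continues with the setting, earlier work, the results and their consequences for semilinear problems. Section 2 gathers classical tools, and all the results are proved in Section 3.

\subsection{Scope of the paper}

Let $T>0$ and $n\geq1$. We consider a space-time domain $Q\subset\R\times\R^n$, with sections $\Omega(t)=\{x\ |\ (t,x)\in Q\}$, and the eigenproblem
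\begin{equation}\label{eq:eigenproblem}
\begin{cases}
\partial_tu-\Delta u=\lambda u,\quad u>0&\text{in }Q,\\
u=0&\text{on }\partial Q,\\
u(t+T,x)=u(t,x).
\end{cases}
\end{equation}
Two assumptions are in force throughout.
\begin{enumerate}[label=$(\mathsf{A}_{\arabic*})$]
\item\label{ass:open} The set $Q$ is open and $\Omega(t+T)=\Omega(t)$ for all $t$.
\item\label{ass:bounded} The sections $\Omega(t)$ are nonempty and contained in a fixed ball.
\end{enumerate}
We call $Q$ \textit{regular} if its sections are the images of a smooth bounded connected open set under a smooth $T$-periodic family of diffeomorphisms of $\R^n$. In that case the Krein--Rutman theorem provides a unique principal eigenvalue \cite{Hess}. The following definition extends it to every $Q$.

\begin{defi}
For $s<t$, let $p_Q(s,x;t,y)$ be the kernel of $\upe^{(t-s)\Delta}$ multiplied by the probability that the graph of the associated Brownian bridge from $(s,x)$ to $(t,y)$ lies in $Q$. The \textit{Poincar\'e map} $\caG_Q$ is the operator $f\mapsto\int f(x)p_Q(0,x;T,\cdot)\upd x$ on $L^2(\R^n)$. The \textit{principal eigenvalue} of $Q$ is
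\[
\lambda_1(Q)=-\frac1T\ln\spr(\caG_Q)\in[0,+\infty],
\]
where $\spr$ denotes the spectral radius.
\end{defi}

Our main question is the following. Suppose that, for every $v$, we prescribe the fraction of the period during which $|\Omega(t)|>v$. Which domain minimizes $\lambda_1$?

\subsection{Motivations}

Problem \eqref{eq:eigenproblem} describes a small population in a seasonal habitat with a lethal exterior, such as a pond that fills and dries out. The number $\lambda_1(Q)$ is the rate at which individuals are lost through the boundary. Spatial fragmentation increases this rate. We ask whether temporal fragmentation does too, and whether the habitat should grow and shrink at the same pace.

The same questions arise when the seasons act on a growth rate. The operator is then $\partial_t-\Delta-c(t)V(x)$ or, for a population structured in phenotypes, a cooperative system in which some growth rate depends on time.

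\subsection{Notations}

Periodicity in time always means $T$-periodicity. We write $[N]=\{1,\dots,N\}$, $B_s$ for the open ball of radius $s$ centered at $0$, and $\chi_E$ for the indicator function of $E$. Matrices and sequences are in bold font, and $\vect{E}_{i,j}$ is the matrix whose only nonzero entry is a $1$ in position $(i,j)$.

The Schwarz rearrangement of a nonnegative function $f$ on $\R^n$ is denoted $f^*$. If $c$ is a bounded periodic function of $t$, then $c^\#$ is the even periodic function, nonincreasing on $[0,T/2]$, that is equimeasurable with $c$ over a period. We take it right-continuous on $[0,T/2)$ and continuous at $T/2$. This rearrangement is order-preserving, and it preserves H\"older and Lipschitz continuity.

For a positive, bounded, lower semicontinuous periodic function $r$, we set
\[
Q_r=\{(t,x)\ |\ |x|<r(t)\},\qquad\lambda_1(r)=\lambda_1(Q_r).
\]

\subsection{Rearrangements in time periodic media}

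The use of spatial rearrangements to compare periodic habitats goes back to Berestycki, Hamel and Roques \cite{BHR}. Nadin \cite{Nadin09} extended it to space-time periodic operators by means of the parabolic Talenti inequality \cite{ALT}. Girardin and Mazari-Fouquer \cite{GM}, whose work is our starting point, extended it to cooperative systems. For moving domains, the Brascamp--Lieb--Luttinger inequality \cite{BLL} allows one to replace each section by a ball. In all these results time is only a parameter. Rearrangement inequalities for nonsymmetric elliptic operators were obtained in \cite{HNR,Nadin10}.

As for the time variable, Liu, Lou, Peng and Zhou \cite{LLPZ} proved that the principal eigenvalue is monotonic with respect to the frequency, and Allwright \cite{Allwright} gave bounds and asymptotics for \eqref{eq:eigenproblem}. Mazari \cite{Mazari} showed that the Talenti inequality does not carry over to rearrangements in time.

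The closest work to ours is that of Bogosel, Mazari-Fouquer and Nadin \cite{BMN}, who asked how a potential should be arranged in time to minimize the space-time periodic principal eigenvalue. They obtained the first comparison results in this direction, namely symmetry and monotonicity properties of optimizers in several particular frameworks, and illustrated them numerically. To the best of our knowledge, no rearrangement inequality in time was known for moving domains, and the inequality for potentials $c(t)V(x)$ was undecided even for $V$ symmetric decreasing on the circle.

\subsection{Results}

\subsubsection{Optimization of the domain}

Given $Q$, define $r(t)$ by $|B_{r(t)}|=|\Omega(t)|$, and let
\[
Q^\#=Q_{r^\#}.
\]
The sections of $Q^\#$ are concentric balls that shrink during one half of the period and grow back symmetrically during the other half.

\begin{thm}\label{thm:FK}
Under \ref{ass:open}--\ref{ass:bounded}, for every dimension and every period,
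\[
\lambda_1(Q)\geq\lambda_1(Q^\#).
\]
\end{thm}

\begin{thm}\label{thm:equality}
If $Q$ is regular, then $\lambda_1(Q)=\lambda_1(Q^\#)$ if and only if $Q$ is a space-time translate of $Q^\#$.
\end{thm}

When $\Omega(t)$ does not depend on $t$, these are the Faber--Krahn inequality and its equality case. The new part of Theorem \ref{thm:FK} is the inequality $\lambda_1(r)\geq\lambda_1(r^\#)$.

\subsubsection{Optimization for tridiagonal cooperative operators}

Consider
\[
\bm{\mathcal{Q}}_c=\diag\big(\partial_t-\nabla\cdot(A_i\nabla)+q_i\cdot\nabla\big)_{i\in[N]}-\vect{L}-c(t)\vect{E}_{N,N}.
\]
Here the $A_i$ are constant symmetric positive definite matrices, the $q_i$ are constant vectors, and $\vect{L}$ is a constant tridiagonal matrix with $l_{i,i\pm1}>0$. This models stepwise mutations when the seasons affect the last phenotype. As in \cite{GM}, let $\lambda_{1,z}(c)$ be the periodic principal eigenvalue of $\upe^{-z\cdot x}\bm{\mathcal{Q}}_c\upe^{z\cdot x}$.

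\begin{thm}\label{thm:tridiagonal}
For every H\"older-continuous periodic function $c$,
\[
\lambda_{1,z}(c)\geq\lambda_{1,z}(c^\#)\quad\text{for all }z\in\R^n.
\]
\end{thm}

The same inequality follows for the two generalized principal eigenvalues studied in \cite{GM}, which are equal to $\lambda_{1,0}$ and $\max_z\lambda_{1,z}$.

\subsubsection{Potentials and general systems}

In Theorems \ref{thm:FK} and \ref{thm:tridiagonal}, the seasons act at one end of a linearly ordered set of states. The next two theorems show what happens otherwise.

Let $n=1$ and $L>0$. We call an $L$-periodic function $V$ \textit{symmetric decreasing} if it is even and nonincreasing on $[0,L/2]$. We denote by $\lambda_{1,\upp}(cV)$ the space-time periodic principal eigenvalue of $\partial_t-\partial_{xx}-c(t)V(x)$.

\begin{thm}\label{thm:potentials}
\leavevmode
\begin{enumerate}
\item Let $T\geq1$, let $c$ be continuous and periodic, and let $V$ be continuous and symmetric decreasing. There exist $C,\gamma>0$, depending only on $L$ and $\|cV\|_\infty$, such that
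\[
\lambda_{1,\upp}(cV)\geq\lambda_{1,\upp}(c^\#V)-C\upe^{-\gamma T}.
\]
\item For every $T>0$ and every sufficiently large $L$, there exist a smooth positive periodic $c$ and a smooth positive symmetric decreasing $V$ such that
\[
\lambda_{1,\upp}(cV)<\lambda_{1,\upp}(c^\#V).
\]
\end{enumerate}
\end{thm}

The counter-example exploits the phase lag of heat waves. A periodic forcing is felt with a delay that grows with the distance, and at a suitable distance the seasons are reversed.

\begin{thm}\label{thm:systems}
Let $n=1$ and $N=3$. There exist a diagonal matrix $\vect{D}$ with positive diagonal, a symmetric matrix $\vect{L}$ with positive off-diagonal entries, a period $T$ and a step function $r$ such that the Dirichlet principal eigenvalue of $\partial_t-\vect{D}\Delta-\vect{L}$ is strictly smaller in $Q_r$ than in $Q_{r^\#}$.
\end{thm}

We do not determine the optimal potentials under the constraints $0\leq m(t,x)\leq1$ and $\iint m=m_0$. We do not know either whether Theorem \ref{thm:FK} extends to two-component systems.

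\subsection{Method of proof}

We argue by polarization \cite{BT,BS}, that is, by sorting the values of $r$ at pairs of symmetric times. Once the period is folded in two, the trace of the Poincar\'e map involves two particles, one for each half of the period. The polarization inequality for this trace follows from a duplication argument of the kind used for ferromagnets \cite{Ginibre,MMS}. It also holds for potentials, and it gives Theorem \ref{thm:potentials}(1).

The spectral radius requires the traces of all symmetric powers, hence $2k$ particles for every $k$. We order the particles by position and record in a spin the half of the period to which each belongs. Diffusion symmetrizes neighbouring spins, and the boundary acts through the outermost one. The main step, Proposition \ref{prop:words}, shows that these operations generate a cone in which all scalar products are nonnegative. We write such a scalar product as a signed count of planar loops, and then as a sum of values of chromatic polynomials. This last reduction adapts an argument from the theory of the Penrose polynomial \cite{Aigner,EMM}. The idea that planarity yields positivity at boundary points comes from Fomin \cite{Fomin}.

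\subsection{Relation with KPP-type semilinear problems}

In a regular domain $Q$ with Dirichlet boundary conditions, the nonnegative nonzero solutions of $\partial_tu-\Delta u=u(a-u)$ persist if and only if $a>\lambda_1(Q)$ \cite{Hess}. Hence $Q^\#$ requires a smaller growth rate than any other regular habitat with the same distribution of volumes, apart from its translates.

For the non-cooperative KPP systems whose linearization is $\bm{\mathcal{Q}}_c$, the persistence criteria and the spreading speeds of \cite{Girardin} depend monotonically on the family $(\lambda_{1,z})_z$. By Theorem \ref{thm:tridiagonal}, the single arrangement $c^\#$ is the most favorable for these criteria and for the speeds in all directions.

\section{Preliminaries}

\subsection{Time discretization}

Let $\caG$ be an integral operator on $L^2(B_R)$ with a bounded nonnegative kernel. The kernel of $\caG^{k+2}$ is at most a constant times $\langle1,\caG^k1\rangle$, so that
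\begin{equation}\label{eq:gelfand}
\spr(\caG)=\lim_{k\to+\infty}\langle1,\caG^k1\rangle^{1/k}.
\end{equation}
In particular $\spr(\caG)$ is nondecreasing with respect to the kernel. It is also continuous under bounded almost everywhere convergence of kernels, since this implies norm convergence of compact operators.

Let $r$ be positive, periodic and Lipschitz, and let $W(t,x)$ be continuous, periodic in $t$ and radial in $x$. We denote by $\lambda_1(r,W)$ the principal eigenvalue of $\partial_t-\Delta-W$ in $Q_r$. It is simple, because the Poincar\'e map has a positive kernel on $B_{r(0)}$. The eigenfunction is radial and continuous up to the boundary. When $W=0$, it is analytic in $x$ inside $Q_r$.

For an integer $p\geq1$, $\delta=T/p$, and a $p$-periodic sequence of radii $\vect{a}=(a_j)_{j\in\Z}$, set
\[
\caG[\vect{a},W]=\mathcal{D}_p\upe^{\delta\Delta}\cdots\mathcal{D}_1\upe^{\delta\Delta}\chi_{B_{a_0}},\qquad\mathcal{D}_j=\chi_{B_{a_j}}\upe^{\delta W(j\delta,\cdot)}.
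\]

\begin{lem}\label{lem:discretization}
If $\max_j|a_j-r(j\delta)|\to0$ as $p\to+\infty$, then $\spr\caG[\vect{a},W]\to\upe^{-T\lambda_1(r,W)}$.
\end{lem}

\begin{proof}
Since $r$ is Lipschitz, a Brownian bridge whose endpoints are not on $\partial Q_r$ almost surely either stays in $Q_r$ or leaves $\overline{Q_r}$. By the Feynman--Kac formula, the kernels converge boundedly almost everywhere.
\end{proof}

\begin{lem}\label{lem:BLL}
Let $r$ be Lipschitz and such that $|\Omega(t)|\leq|B_{r(t)}|$ for all $t$. For all $s<t$ and all nonnegative $f,g\in L^2(\R^n)$,
\begin{equation}\label{eq:BLL}
\iint f(x)p_Q(s,x;t,y)g(y)\upd x\upd y\leq\iint f^*(x)p_{Q_r}(s,x;t,y)g^*(y)\upd x\upd y.
\end{equation}
Consequently, $\lambda_1(Q)\geq\lambda_1(r)$.
\end{lem}

\begin{proof}
Imposing the constraint only at finitely many times increases the left-hand side. The result is the integral of a product of nonnegative functions of the variables $x_j$ and of heat kernels in $x_{j+1}-x_j$. By \cite{BLL}, it does not decrease when every factor is replaced by its Schwarz rearrangement. We let the mesh tend to zero as in Lemma \ref{lem:discretization}. The last claim follows from \eqref{eq:gelfand}.
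\end{proof}

\subsection{Totally nonnegative matrices}\label{sec:TN}

A matrix is \textit{totally nonnegative} if all its minors are nonnegative. This property is stable under products. We use two classical facts.
\begin{enumerate}[label=$(\mathsf{T}_{\arabic*})$]
\item\label{TN:factor} Every totally nonnegative square matrix is a limit of products of positive diagonal matrices and of matrices $\exp(\theta\vect{E}_{i,i\pm1})$ with $\theta\geq0$ \cite{AWhitney,Loewner}.
\item\label{TN:KM} Exponentials of tridiagonal matrices with nonnegative off-diagonal entries, and transition kernels of one-dimensional diffusions, are totally nonnegative \cite{KM}. In particular, so is the matrix $(\langle\chi_{S_i},\upe^{\delta\Delta}\chi_{S_j}\rangle)_{i,j}$ when the $S_i$ are consecutive spherical shells in $\R^n$. The same holds for consecutive subintervals of an interval with Neumann conditions.
\end{enumerate}

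\subsection{Polarization in time}

The \textit{polarization} of a periodic function $r$ about $\tau$ is the periodic function
\[
r^{[\tau]}(t)=\begin{cases}\max(r(t),r(2\tau-t))&\text{if }t\in[\tau,\tau+T/2],\\\min(r(t),r(2\tau-t))&\text{if }t\in[\tau-T/2,\tau].\end{cases}
\]
We define $\vect{a}^{[\tau]}$ in the same way for a $p$-periodic sequence and $\tau\in\frac12\Z$. We denote by $\vect{a}^\#$ the permutation of $\vect{a}$ such that $a_0^\#\geq a_1^\#\geq a_{-1}^\#\geq a_2^\#\geq\dots$ over one period. If $a_j=r(j\delta)$ with $r$ continuous, then uniform continuity gives
\begin{equation}\label{eq:samples}
\max_j|a_j^\#-r^\#(j\delta)|\to0\quad\text{as }p\to+\infty.
\end{equation}
The next two lemmas are standard \cite{BT,BS}.

\begin{lem}\label{lem:sorting}
The sequence $\vect{a}^\#$ is obtained from $\vect{a}$ by finitely many polarizations.
\end{lem}

\begin{proof}
Let $d_j$ be the distance from $j$ to $1/4$ in $\R/p\Z$. If $\vect{a}\neq\vect{a}^\#$, there are $i,j$ with $d_i<d_j$ and $a_i<a_j$. Polarize with respect to the reflection that exchanges $i$ and $j$, toward the half-circle containing $1/4$. This strictly decreases $\sum_{l=1}^pa_ld_l$, so the procedure stops.
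\end{proof}

\begin{lem}\label{lem:one_sign}
Let $r$ be continuous and periodic. If, for every $\tau$, the function $r(t)-r(2\tau-t)$ does not change sign in $(\tau,\tau+T/2)$, then $r$ is a translate of $r^\#$.
\end{lem}

\begin{proof}
Let $\omega=2\pi/T$. After a translation, $\int_0^Tr\sin\omega t=0$ and $\int_0^Tr\cos\omega t\geq0$. Then
\[
\int_\tau^{\tau+T/2}\big(r(t)-r(2\tau-t)\big)\sin\omega(t-\tau)\upd t=-\sin(\omega\tau)\int_0^Tr(t)\cos\omega t\,\upd t.
\]
The choice $\tau=0$ shows that $r$ is even. The choices $\tau\in(0,T/2)$ show that it is nonincreasing on $[0,T/2]$.
\end{proof}

\section{Proofs}

\subsection{A positivity property of planar loops}

Fix an integer $k\geq1$. Let $(e_+,e_-)$ be the canonical basis of $\R^2$ and let $\mathcal{E}=(\R^2)^{\otimes2k}$. The canonical basis of $\mathcal{E}$ is indexed by sequences of \textit{spins} $(\epsilon_1,\dots,\epsilon_{2k})\in\{\pm1\}^{2k}$. For $j\in[2k-1]$, let $s_j$ exchange the factors $j$ and $j+1$. For $j\in[2k]$, let $\sigma_j$ be the multiplication by $\epsilon_j$. Set
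\[
\xi=(e_+\otimes e_-+e_-\otimes e_+)^{\otimes k}.
\]
A \textit{word} is a finite, possibly empty, product of operators taken among
\[
1+s_1,\quad\dots,\quad1+s_{2k-1},\quad\sigma_1.
\]

\begin{prop}\label{prop:words}
Every word $w$ satisfies $\langle\xi,w\xi\rangle\geq0$.
\end{prop}

\begin{proof}
There are four steps.

\begin{proof}[Step 1: expansion in loops]
Draw $2k$ horizontal wires, numbered from $1$ to $2k$, and give each letter of $w$ its own column. The letter $1+s_j$ is a \textit{contact} between wires $j$ and $j+1$. The letter $\sigma_1$ is a \textit{mark} on wire $1$. At both ends of the diagram and for each $j\in[k]$, join the wires $2j-1$ and $2j$ by a \textit{turn}.

Expanding the factors $1+s_j$ gives a sum over subsets $S$ of the set of contacts. At a contact in $S$ the two strands exchange their wires, and at any other contact they keep them. For a given $S$, the strands and the turns form closed loops.

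The term of $\langle\xi,w\xi\rangle$ indexed by $S$ is a sum over the spin assignments that are constant along strands and change sign at each turn. Each assignment is weighted by the product of the spins at the marks. These assignments are exactly the orientations of the loops, with spin $+1$ on strands travelled to the right.

If a loop carries an odd number of marks, its two orientations cancel. Otherwise the loop $\ell$ contributes a factor $2\sgn(\ell)$, where, for either orientation,
\[
\sgn(\ell)=(-1)^{\#\{\text{marks of }\ell\text{ passed leftward}\}}.\qedhere
\]
\end{proof}

\begin{proof}[Step 2: drawing the loops in the plane]
The columns cut the wires into pieces. A \textit{drawing} $\mathfrak{d}$ consists of a set $S$ and of a \textit{side} $\eta=\pm1$ for each piece, subject to one rule: along a loop, the side changes at every mark and every turn, and nowhere else. A loop has an even number of turns. It therefore admits two choices of sides if it has an even number of marks, and none otherwise. By Step 1,
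\begin{equation}\label{eq:sum_drawings}
\langle\xi,w\xi\rangle=\sum_{\mathfrak{d}}\prod_{\ell\in\mathfrak{d}}\sgn(\ell).
\end{equation}

We realize each drawing as a family of closed $C^1$ plane curves. A piece of wire $j$ with side $\eta$ is placed at height $\eta j$. Inside each column, consecutive pieces are joined by graphs of monotonic functions with horizontal tangents at their ends. Each turn is a half-circle outside the vertical strip containing the columns, and it crosses the horizontal axis once.

The half-circles at a given end are nested, hence disjoint. At a mark, a strand goes from height $\pm1$ to height $\mp1$ and meets no other strand; this is where it matters that marks lie on wire $1$. Two strands in contact do not meet if their sides differ. Thus the only crossings occur at those contacts in $S$ whose two strands have the same side, with one transversal crossing at each. We denote their number by $\cro(\mathfrak{d})$, and the number of loops by $|\mathfrak{d}|$.
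\end{proof}

\begin{proof}[Step 3: the sign of a loop]
Orient a loop $\ell$ and let $2m(\ell)$ be its number of turns, so that $\sum_\ell m(\ell)=k$. The product $\kappa=\epsilon\eta$ of the spin and the side is preserved at turns and changes sign at marks. A turn is clockwise if and only if $\kappa=1$ there.

Let $\kappa_1,\dots,\kappa_{2m(\ell)}$ be the values of $\kappa$ at the turns. The number of clockwise rotations of the tangent vector is $\rot(\ell)=\frac12\sum_i\kappa_i$. Every turn is an endpoint of exactly one leftward strand, and the product of the values of $\kappa$ at the two ends of a strand is $-1$ to the power of its number of marks. Hence
\[
\sgn(\ell)=\prod_i\kappa_i=(-1)^{m(\ell)-\rot(\ell)}.
\]
By Whitney's formula \cite{HWhitney}, $\rot(\ell)$ is congruent modulo $2$ to one plus the number of self-crossings of $\ell$. Two distinct closed curves cross an even number of times. Therefore $\prod_\ell\sgn(\ell)=(-1)^{k+|\mathfrak{d}|+\cro(\mathfrak{d})}$, and \eqref{eq:sum_drawings} becomes
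\begin{equation}\label{eq:Penrose}
\langle\xi,w\xi\rangle=(-1)^kP(-1),\qquad\text{where }P(q)=\sum_{\mathfrak{d}}(-1)^{\cro(\mathfrak{d})}q^{|\mathfrak{d}|}.
\end{equation}

We also claim that $m(\ell)$ is odd when $\ell$ is a simple curve. The sum of the $\kappa_i$ over the $m(\ell)$ turns at the right end is the signed number of crossings of $\ell$ with a half-line. By the Jordan curve theorem it belongs to $\{-1,0,1\}$. The same holds at the left end. The two sums add up to $2\rot(\ell)=\pm2$, so each equals $\pm1$. This proves the claim.
\end{proof}

\begin{proof}[Step 4: colorings]
For a positive integer $q$, $P(q)$ is the sum of $(-1)^{\cro(\mathfrak{d})}$ over all drawings whose loops are colored with $q$ colors. Call a contact \textit{bad} if its two strands have the same side and the same color. If there are bad contacts, add the leftmost one to $S$ or remove it from $S$, and keep the side and the color of every piece of wire. This is an involution on colored drawings, and it changes $\cro(\mathfrak{d})$ by one. Hence only colored drawings without bad contacts contribute.

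Let $\Gamma(\mathfrak{d})$ be the multigraph whose vertices are the loops of $\mathfrak{d}$, with one edge for each contact whose strands have the same side. Call $\mathfrak{d}$ \textit{tame} if no edge joins a vertex to itself. A colored drawing has no bad contact exactly when $\mathfrak{d}$ is tame and the coloring of $\Gamma(\mathfrak{d})$ is proper.

The loops of a tame drawing are simple. Thus $\cro(\mathfrak{d})$ is even, and $|\mathfrak{d}|\equiv k$ modulo $2$ by the claim in Step 3. Writing $P_\Gamma$ for the chromatic polynomial of $\Gamma$, we obtain
\[
P(q)=\sum_{\mathfrak{d}\text{ tame}}P_{\Gamma(\mathfrak{d})}(q)
\]
for all positive integers $q$, hence as polynomials. By \eqref{eq:Penrose},
\[
\langle\xi,w\xi\rangle=\sum_{\mathfrak{d}\text{ tame}}(-1)^{|\mathfrak{d}|}P_{\Gamma(\mathfrak{d})}(-1).
\]
Each term is the number of acyclic orientations of $\Gamma(\mathfrak{d})$ \cite{Stanley}, and is therefore nonnegative.
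\end{proof}

The proposition follows.
\end{proof}

Let $\caC\subset\mathcal{E}$ be the closed convex cone generated by the vectors $w\xi$, where $w$ ranges over all words. For an interval of integers $I\subset[2k]$, let $\Pi_I$ be the average of all permutations of the factors indexed by $I$.

\begin{cor}\label{cor:cone}
Any two vectors of $\caC$ have a nonnegative scalar product. Moreover, $\caC$ is stable under $\sigma_1$ and under every $\Pi_I$.
\end{cor}

\begin{proof}
The letters are symmetric operators, so the transpose of a word is a word. This gives the first claim. Stability under the letters is clear. Finally, $\Pi_I$ is the orthogonal projection onto the intersection of the ranges of the orthogonal projections $\frac12(1+s_j)$ with $\{j,j+1\}\subset I$. It is therefore the limit of the powers of their average.
\end{proof}

\subsection{Polarization of matrix products: proof of Theorem \ref{thm:tridiagonal}}

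In this subsection, $\vect{D}(a)$ denotes one of the following two families of $N\times N$ matrices:
\begin{align}
\vect{D}(a)&=\diag(\chi_{i\leq a})_{i\in[N]},&&a\in[N],\label{eq:cutoff}\\
\vect{D}(a)&=\diag(1,\dots,1,\upe^a),&&a\in\R.\label{eq:top}
\end{align}

\begin{prop}\label{prop:matrices}
Let $\vect{K}_0,\dots,\vect{K}_m$ be totally nonnegative $N\times N$ matrices and let
\[
\vect{X}(\vect{a})=\vect{K}_m\vect{D}(a_m)\cdots\vect{K}_1\vect{D}(a_1)\vect{K}_0.
\]
With $\vee$ and $\wedge$ denoting the entrywise maximum and minimum,
\[
\spr\big(\vect{X}(\vect{a})\vect{X}(\vect{b})^\upT\big)\leq\spr\big(\vect{X}(\vect{a}\vee\vect{b})\vect{X}(\vect{a}\wedge\vect{b})^\upT\big).
\]
\end{prop}

\begin{proof}
For a nonnegative matrix $\vect{M}$, let
\[
h_k(\vect{M})=\frac1{k!}\sum_{\pi\in\mathfrak{S}_k}\sum_{i\in[N]^k}\prod_{l=1}^kM_{i_l,i_{\pi(l)}}
\]
be the trace of its $k$-th symmetric power. Since $\sum_kh_k(\vect{M})z^k=1/\det(\vect{I}-z\vect{M})$, we have $\spr(\vect{M})=\limsup_kh_k(\vect{M})^{1/k}$. It suffices to prove the inequality with $h_k$ in place of $\spr$, for each fixed $k$.

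\begin{proof}[Step 1: a cone of symmetric tensors]
Let $\caF$ be the space of symmetric tensors in $(\R^N\otimes\R^2)^{\otimes2k}$. We view them as maps $\Psi:[N]^{2k}\to\mathcal{E}$ such that $\Psi(\pi x)=\pi\Psi(x)$ for every permutation $\pi$ of $[2k]$. Call $x$ \textit{sorted} if $x_1\geq\dots\geq x_{2k}$. In that case the \textit{blocks} $\{j\ |\ x_j=i\}$ are intervals. Define the closed convex cone
\[
\caF_+=\{\Psi\in\caF\ |\ \Psi(x)\in\caC\text{ for every sorted }x\}.
\]
By symmetry, $\langle\Psi,\Psi'\rangle$ is a positive combination of the $\langle\Psi(x),\Psi'(x)\rangle$ with $x$ sorted. By Corollary \ref{cor:cone}, it is nonnegative when $\Psi,\Psi'\in\caF_+$.

Let $\varphi=\sum_{i\in[N]}(e_i\otimes e_+)\otimes(e_i\otimes e_-)$ and let $\Phi=\sum_{\pi\in\mathfrak{S}_{2k}}\pi(\varphi^{\otimes k})$. Let $\vect{X}\oplus\vect{Y}$ act as $\vect{X}$ on $\R^N\otimes e_+$ and as $\vect{Y}$ on $\R^N\otimes e_-$. Then
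\[
(\vect{X}\oplus\vect{Y})^{\otimes2}\varphi=\sum_{i,j}(\vect{X}\vect{Y}^\upT)_{i,j}(e_i\otimes e_+)\otimes(e_j\otimes e_-).
\]
Only permutations that preserve the spins contribute to the next scalar product, so that
\begin{equation}\label{eq:hk}
\big\langle\Phi,(\vect{X}\oplus\vect{Y})^{\otimes2k}\Phi\big\rangle=(2k)!\,(k!)^2\,h_k(\vect{X}\vect{Y}^\upT).
\end{equation}

For $x$ sorted, $\Phi(x)$ vanishes unless all blocks have even size. If they do, $\Phi(x)$ is a positive multiple of the sum of all spin sequences that are balanced on each block. It is then a positive multiple of $\prod_I\Pi_I\xi$, where $I$ ranges over the blocks. Hence $\Phi\in\caF_+$.
\end{proof}

\begin{proof}[Step 2: totally nonnegative matrices preserve the cone]
We show that $(\vect{K}\oplus\vect{K})^{\otimes2k}$ preserves $\caF_+$ for every totally nonnegative $\vect{K}$. This is clear when $\vect{K}$ is diagonal. By \ref{TN:factor}, it remains to treat $\vect{K}=\exp(\theta\vect{E}_{i,i'})$ with $i'=i\pm1$.

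In this case $(\vect{K}\oplus\vect{K})^{\otimes2k}=\exp(\theta\mathcal{A})$, where
\[
(\mathcal{A}\Psi)(x)=\sum_{j\,:\,x_j=i}\Psi(x^{(j)})
\]
and $x^{(j)}$ is obtained from $x$ by replacing $x_j$ with $i'$. Let $x$ be sorted, with $I=\{j\ |\ x_j=i\}$ nonempty. Take $j_0=\min I$ if $i'=i+1$, and $j_0=\max I$ if $i'=i-1$. Then $x^{(j_0)}$ is sorted, and by symmetry
\[
(\mathcal{A}\Psi)(x)=|I|\,\Pi_I\Psi(x^{(j_0)}).
\]
Thus $\mathcal{A}$ preserves $\caF_+$, and so does $\exp(\theta\mathcal{A})$.
\end{proof}

\begin{proof}[Step 3: the diagonal factors]
Let $a\geq b$, and set
\[
\mathcal{T}_+=(\vect{D}(a)\oplus\vect{D}(b))^{\otimes2k},\qquad\mathcal{T}_-=(\vect{D}(b)\oplus\vect{D}(a))^{\otimes2k}.
\]
We show that $\mathcal{T}_++\mathcal{T}_-$ and $\mathcal{T}_+-\mathcal{T}_-$ preserve $\caF_+$. Fix a sorted $x$ and a sign $\epsilon$.

Consider the family \eqref{eq:cutoff}. If $x_1>a$, then $(\mathcal{T}_\epsilon\Psi)(x)=0$. Otherwise $\mathcal{T}_\epsilon$ acts on $\Psi(x)$ as the projection onto the spin sequences that are equal to $\epsilon$ on $I=\{j\ |\ x_j>b\}$. If $I$ is empty, this is the identity. If not, $I$ is an interval containing $1$, and the range of this projection is the intersection of the ranges of $\Pi_I$ and $\frac12(1+\epsilon\sigma_1)$. The projection is therefore equal to
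\[
\lim_{l\to+\infty}\Big(\Pi_I\,\frac{1+\epsilon\sigma_1}2\,\Pi_I\Big)^l.
\]

Consider the family \eqref{eq:top}, and let $I=\{j\ |\ x_j=N\}$. Again $I$ is empty or an interval containing $1$. The operator $\mathcal{T}_\epsilon$ acts on $\Psi(x)$ as
\[
\exp\Big(\frac{a+b}2|I|+\epsilon\,\frac{a-b}2\sum_{j\in I}\sigma_j\Big).
\]
The vector $\Psi(x)$ lies in the range of $\Pi_I$. This range is stable under $\sum_{j\in I}\sigma_j$, which coincides there with $|I|\,\Pi_I\sigma_1$.

In both cases the action is a limit of polynomials in $\epsilon$ whose coefficients preserve $\caC$. Taking even and odd parts in $\epsilon$ proves the claim.
\end{proof}

\begin{proof}[Step 4: conclusion]
For each $j\in[m]$, let $\mathcal{T}_{j,\pm}$ be the operators of Step 3 associated with $a_j\vee b_j$ and $a_j\wedge b_j$. Let $\epsilon_j=1$ if $a_j\geq b_j$, and $\epsilon_j=-1$ otherwise. Then
\[
(\vect{D}(a_j)\oplus\vect{D}(b_j))^{\otimes2k}=\tfrac12(\mathcal{T}_{j,+}+\mathcal{T}_{j,-})+\tfrac{\epsilon_j}2(\mathcal{T}_{j,+}-\mathcal{T}_{j,-}).
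\]
Inserting this in \eqref{eq:hk} and expanding gives
\[
h_k\big(\vect{X}(\vect{a})\vect{X}(\vect{b})^\upT\big)=\sum_{J\subset[m]}C_J\prod_{j\in J}\epsilon_j.
\]
The coefficients $C_J$ depend on $\vect{a}$ and $\vect{b}$ only through $\vect{a}\vee\vect{b}$ and $\vect{a}\wedge\vect{b}$. They are nonnegative by Steps 1--3. Hence the sum is largest when all $\epsilon_j=1$.
\end{proof}

This proves the proposition.
\end{proof}

\begin{cor}\label{cor:cyclic}
Let $\vect{K}$ be symmetric and totally nonnegative, and let $\tau\in\frac12\Z$. Let $(\vect{W}_j)$ be a $p$-periodic sequence of positive diagonal matrices with $\vect{W}_{2\tau-j}=\vect{W}_j$. For a $p$-periodic sequence $\vect{a}$, set
\[
\vect{M}[\vect{a}]=\big(\vect{K}\vect{W}_p\vect{D}(a_p)\vect{K}\big)\cdots\big(\vect{K}\vect{W}_1\vect{D}(a_1)\vect{K}\big).
\]
Then $\spr\vect{M}[\vect{a}]\leq\spr\vect{M}[\vect{a}^{[\tau]}]$. If all $\vect{W}_j=\vect{I}$, then $\spr\vect{M}[\vect{a}]\leq\spr\vect{M}[\vect{a}^\#]$.
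\end{cor}

\begin{proof}
The spectral radius is invariant under cyclic permutations of the factors. Cut the cyclic product at the positions $\tau$ and $\tau+p/2$. At a half-integer position, cut between the two adjacent factors $\vect{K}$. At an integer position $j$, split $\vect{W}_j\vect{D}(a_j)$ into two equal square roots; this factor is unchanged by the polarization. The product then has the form considered in Proposition \ref{prop:matrices}. The last claim follows from Lemma \ref{lem:sorting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tridiagonal}]
The coefficients do not depend on $x$. By uniqueness of the principal eigenpair, $\lambda_{1,z}(c)$ is therefore the periodic principal eigenvalue of
\[
\frac{\upd}{\upd t}-\vect{L}_z-c(t)\vect{E}_{N,N},\qquad\vect{L}_z=\vect{L}+\diag(z\cdot A_iz-q_i\cdot z).
\]
After conjugation by a positive diagonal matrix, the tridiagonal matrix $\vect{L}_z$ is symmetric. By \ref{TN:KM}, Corollary \ref{cor:cyclic} applies to the family \eqref{eq:top} with $\vect{K}=\exp(\delta\vect{L}_z/2)$, $\vect{W}_j=\vect{I}$ and $a_j=\delta c(j\delta)$. By the Lie product formula and \eqref{eq:samples}, $\vect{M}[\vect{a}]$ and $\vect{M}[\vect{a}^\#]$ converge as $p\to+\infty$ to the monodromy matrices associated with $c$ and $c^\#$. Their spectral radii are $\upe^{-T\lambda_{1,z}(c)}$ and $\upe^{-T\lambda_{1,z}(c^\#)}$.
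\end{proof}

\subsection{The Faber--Krahn inequality: proof of Theorem \ref{thm:FK}}

\begin{prop}\label{prop:radial}
Let $r$ be positive, periodic and Lipschitz. Let $W$ be continuous, radial, periodic and even in $t$. Then
\[
\lambda_1(r,W)\geq\lambda_1(r^{[0]},W)\qquad\text{and}\qquad\lambda_1(r)\geq\lambda_1(r^\#).
\]
\end{prop}

\begin{proof}
Fix $p$ and let $a_j=r(j\delta)$. By \eqref{eq:gelfand}, the spectral radius of $\caG[\vect{a},W]$ can be computed on radial functions.

Partition a large ball into consecutive shells $S_1,\dots,S_N$, numbered outward, so that every $B_{a_j}$ is a union of shells. Let $\mathcal{P}$ be the orthogonal projection onto the span of the $\chi_{S_i}$. In the basis of normalized indicator functions, $\mathcal{P}\upe^{\delta\Delta/2}\mathcal{P}$ is a symmetric matrix $\vect{K}$, which is totally nonnegative by \ref{TN:KM}. Multiplication by $\chi_{B_{a_j}}$ has the form \eqref{eq:cutoff}, and $\mathcal{P}\upe^{\delta W(j\delta,\cdot)}\mathcal{P}$ is a positive diagonal matrix $\vect{W}_j$. Hence Corollary \ref{cor:cyclic} applies.

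As the ball grows and the shells become thin, $\mathcal{P}$ converges strongly to the identity on radial functions. The operators $\chi_{B_{a_j}}\upe^{\delta\Delta/2}$ are compact, so each factor $\vect{K}\vect{W}_j\chi_{B_{a_j}}\vect{K}$ converges in norm. In the limit,
\[
\spr\caG[\vect{a},W]\leq\spr\caG[\vect{a}^{[0]},W],\qquad\spr\caG[\vect{a},0]\leq\spr\caG[\vect{a}^\#,0].
\]
We let $p\to+\infty$ and use Lemma \ref{lem:discretization} and \eqref{eq:samples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FK}]
Since $Q$ is open, the function $r$ defined by $|B_{r(t)}|=|\Omega(t)|$ is lower semicontinuous, and so $\inf r>0$. Let $Q^\varepsilon$ be the set of points at distance larger than $\varepsilon$ from the complement of $Q$. For small $\varepsilon$ its sections are nonempty. Set
\[
r_\varepsilon(t)=\inf_{s\in\R}\big(r(s)+\varepsilon^{-1}\|r\|_\infty|t-s|\big).
\]
This function is positive, periodic and Lipschitz, and
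\[
\inf_{|s-t|\leq\varepsilon}r(s)\leq r_\varepsilon(t)\leq r(t).
\]
The section of $Q^\varepsilon$ at time $t$ is contained in $\Omega(s)$ whenever $|s-t|\leq\varepsilon$, so its volume is at most $|B_{r_\varepsilon(t)}|$. Lemma \ref{lem:BLL}, Proposition \ref{prop:radial} and monotonicity with respect to the domain give
\[
\lambda_1(Q^\varepsilon)\geq\lambda_1(r_\varepsilon)\geq\lambda_1(r_\varepsilon^\#)\geq\lambda_1(r^\#).
\]
The graph of a continuous path on $[0,T]$ is compact. Hence $p_{Q^\varepsilon}$ increases to $p_Q$, and $\lambda_1(Q^\varepsilon)\to\lambda_1(Q)$ as $\varepsilon\to0$.
\end{proof}

\subsection{The equality case: proof of Theorem \ref{thm:equality}}

If $Q$ is regular, then $r$ is smooth and $\lambda_1(Q)\geq\lambda_1(r)\geq\lambda_1(r^\#)$. Since $\lambda_1$ is invariant under translations, Theorem \ref{thm:equality} follows from the next two propositions.

\begin{prop}
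If $r$ is positive, periodic and Lipschitz and $\lambda_1(r)=\lambda_1(r^\#)$, then $r$ is a translate of $r^\#$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:one_sign}, after a translation, both open sets
\[
Z_\pm=\{t\in(0,T/2)\ |\ \pm(r(t)-r(-t))>0\}
\]
are nonempty. Set
\[
r_1(t)=r^{[0]}(t),\quad r_2(t)=r(t),\quad r_3(t)=r(-t),\quad r_4(t)=r^{[0]}(-t).
\]
Proposition \ref{prop:radial} gives $\lambda_1(r_2)\geq\lambda_1(r_1)\geq\lambda_1(r^\#)$. Time reversal replaces the Poincar\'e map by its adjoint. Hence the four domains $Q_{r_i}$ have the same principal eigenvalue $\lambda$.

Let $u_i$ be the corresponding eigenfunctions, extended by zero. The adjoint eigenfunction in $Q_{r_i}$ is $v_i(t,x)=u_{5-i}(-t,x)$. The integral of $\rho_i=u_iv_i$ over $\R^n$ does not depend on time, and we normalize it to $1$. Then $\rho_4(t,x)=\rho_1(-t,x)$ and
\begin{equation}\label{eq:continuity}
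\partial_t\rho_i=\nabla\cdot(2\rho_i\nabla\ln u_i-\nabla\rho_i)\quad\text{in }Q_{r_i}.
\end{equation}

\begin{proof}[Step 1: an identity between the densities]
Let $W$ be as in Proposition \ref{prop:radial}. The function $\theta\mapsto\lambda_1(r_2,\theta W)-\lambda_1(r_1,\theta W)$ is nonnegative and vanishes at $0$. The eigenvalues being simple, the derivative of $\lambda_1(r_i,\theta W)$ at $\theta=0$ is $-\frac1T\int_0^T\!\int W\rho_i$. Hence $\int_0^T\!\int W(\rho_1-\rho_2)=0$ for every such $W$. This means that
\begin{equation}\label{eq:densities}
\rho_1+\rho_4=\rho_2+\rho_3.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Step 2: a time at which $u_1$ and $u_4$ are proportional]
Write $i\sim_tj$ if $u_i(t,\cdot)$ is proportional to $u_j(t,\cdot)$ and $v_i(t,\cdot)$ is proportional to $v_j(t,\cdot)$. By continuity, the sets
\[
F_+=\{t\ |\ 1\sim_t2\text{ and }3\sim_t4\},\qquad F_-=\{t\ |\ 1\sim_t3\text{ and }2\sim_t4\}
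\]
are closed.

On $Z_+$ we have $r_1=r_2>r_3=r_4$. By \eqref{eq:densities}, $\rho_1=\rho_2$ in the annulus $r_4(t)<|x|<r_1(t)$. By analyticity in $x$, this equality extends to the whole ball, and then $\rho_3=\rho_4$. A smooth radial vector field in a ball is determined by its divergence. Since $Z_+$ is open, \eqref{eq:continuity} gives $\nabla\ln u_1=\nabla\ln u_2$ and $\nabla\ln u_3=\nabla\ln u_4$. Thus $Z_+\subset F_+$. In the same way, $Z_-\subset F_-$.

Let $I$ be a closed interval with one endpoint in $Z_+$ and the other in $Z_-$. A connected component of $I\setminus\overline{Z_+\cup Z_-}$ is an open interval on which the four radii coincide, and its left endpoint belongs to $F_+\cup F_-$. On such an interval, proportionality of the $u_i$ propagates by forward uniqueness, and that of the $v_i$ by backward uniqueness \cite{BT73}. The latter applies because $r$ is Lipschitz: a dilation and a change of time reduce the equation to a heat equation with bounded drift in a fixed ball.

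Therefore $F_+\cup F_-$ covers $I$, and by connectedness there exists $t_0\in I\cap F_+\cap F_-$. At this time $1\sim_{t_0}4$, so that
\begin{equation}\label{eq:t0}
\rho_1(t_0,\cdot)=\rho_4(t_0,\cdot).
\end{equation}
In particular $r_1(t_0)=r_4(t_0)$, so $t_0$ is not the right endpoint of $I$. Thus $r_1\geq r_4$ on $[t_0,T/2]$, with strict inequality somewhere.
\end{proof}

\begin{proof}[Step 3: contradiction]
For $t\in[t_0,T/2]$ and $|x|<|y|<r_4(t)$, let
\[
M(t,x,y)=u_4(t,x)u_1(t,y)-u_1(t,x)u_4(t,y).
\]
This function solves $\partial_tM=\Delta_xM+\Delta_yM+2\lambda M$. It vanishes at $t=t_0$ and where $|x|=|y|$, and it is nonnegative where $|y|=r_4(t)$. By the maximum principle, $M\geq0$. With $s=|x|$ and $\beta_i=\partial_s\ln u_i$, this gives $\beta_1\geq\beta_4$.

Let $G(t,s)=\int_{B_s}(\rho_4-\rho_1)(t,x)\upd x$. Integrating \eqref{eq:continuity} over $B_s$, we find for $0<s<r_4(t)$ that
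\[
-\partial_tG-\partial_{ss}G+\Big(\frac{n-1}s+2\beta_4\Big)\partial_sG=2(\beta_1-\beta_4)\int_{\partial B_s}\rho_1\geq0.
\]
The function $G$ is continuous. It vanishes at $s=0$, and at $t=T/2$ because $\rho_4(T/2,\cdot)=\rho_1(-T/2,\cdot)$. It is nonnegative at $s=r_4(t)$, and positive there whenever $r_1(t)>r_4(t)$.

The operator has no zeroth order term, and its coefficients are locally bounded in the interior. The weak and strong maximum principles, applied backward in time, give $G(t_0,s)>0$ for $0<s<r_4(t_0)$. This contradicts \eqref{eq:t0}.
\end{proof}

Hence $r$ is a translate of $r^\#$.
\end{proof}

\begin{prop}
If $Q$ is regular and $\lambda_1(Q)=\lambda_1(r)$, then $Q$ is a spatial translate of $Q_r$.
\end{prop}

\begin{proof}
Let $\lambda$ be the common eigenvalue, $u$ the eigenfunction in $Q$, and $v$ the adjoint eigenfunction in $Q_r$. The evolution in $Q_r$ preserves radially nonincreasing functions, so $v(t,\cdot)$ is radially nonincreasing. By analyticity, the positive level sets of $u(t,\cdot)$ and $v(t,\cdot)$ are negligible.

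\begin{proof}[Step 1: the sections are balls]
Let $J(t)=\int u(t,\cdot)^*v(t,\cdot)$ and fix $s<t$. Let $g$ be the nondecreasing function of $u(t,\cdot)$ such that $g^*=v(t,\cdot)$. Then $J(t)=\int u(t,\cdot)g$, and \eqref{eq:BLL} with $f=u(s,\cdot)$, multiplied by $\upe^{\lambda(t-s)}$, reads $J(t)\leq J(s)$. Since $J$ is periodic, equality holds.

By the layer-cake formula, equality then holds in \eqref{eq:BLL} for the indicator functions of $\{f>\alpha\}$ and $\{g>\beta\}$, for almost all $\alpha,\beta>0$. We divide by the volumes of these two sets and let $\alpha$ and $\beta$ increase to the suprema of $f$ and $g$. Both volumes tend to zero, and we obtain
\begin{equation}\label{eq:sup_kernel}
\sup_{x,y}p_Q(s,x;t,y)\geq p_{Q_r}(s,0;t,0).
\end{equation}

Suppose that $\Omega(s)$ is not a ball, and let $\delta=t-s$ be small. By compactness, there are $\varrho_0<r(s)$ and $\kappa>0$, independent of $\delta$, such that every ball of radius $\varrho_0$ has a subset of volume $\kappa$ outside $\Omega(s+\delta/2)$. The midpoint of the bridge from $(s,x)$ to $(t,y)$ has density $(\pi\delta)^{-n/2}\exp(-|\cdot-\frac{x+y}2|^2/\delta)$. Hence
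\[
\sup_{x,y}p_Q(s,x;t,y)\leq(4\pi\delta)^{-n/2}\big(1-\kappa\upe^{-\varrho_0^2/\delta}\big).
\]
Now fix $\varrho\in(\varrho_0,r(s))$ and a compact convex polytope that contains $B_\varrho$ and is contained in $B_{r(s)}$. A bridge from $0$ to $0$ of duration $\delta$ reaches a hyperplane at distance $d$ with probability $\upe^{-d^2/\delta}$. Hence
\[
p_{Q_r}(s,0;t,0)\geq(4\pi\delta)^{-n/2}\big(1-C\upe^{-\varrho^2/\delta}\big).
\]
For small $\delta$, these two bounds contradict \eqref{eq:sup_kernel}.
\end{proof}

\begin{proof}[Step 2: the center does not move]
By Step 1, $\Omega(t)=a(t)+B_{r(t)}$, where the barycenter $a$ is smooth and periodic. For $\theta\in\R$, let $\phi(\theta)$ be the principal eigenvalue of $\{|x-\theta a(t)|<r(t)\}$.

The function $\phi$ is even. The set of pairs formed by a value of $\theta$ and a path that stays in the corresponding domain is convex. By Pr\'ekopa's theorem \cite{Prekopa}, the quantities $\langle1,\caG^k1\rangle$ in \eqref{eq:gelfand} are therefore log-concave in $\theta$, and $\phi$ is convex. Moreover $\phi$ is analytic, being a simple eigenvalue of $\partial_t-\Delta-\theta a'(t)\cdot\nabla$ in $Q_r$.

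Since $\phi(1)=\phi(0)$, the function $\phi$ is constant on $[-1,1]$, hence on $\R$. If $a(t_1)\neq a(t_2)$ for some $t_1,t_2$, then the sections at these two times move apart as $\theta\to+\infty$. The Gaussian bound on the kernel then gives $\phi(\theta)\to+\infty$. So $a$ is constant.
\end{proof}

This proves the proposition, and Theorem \ref{thm:equality} with it.
\end{proof}

\subsection{Potentials and general systems: proof of Theorems \ref{thm:potentials}--\ref{thm:systems}}

When $V$ is symmetric decreasing, the periodic principal eigenfunction is even in $x$. We therefore work on $(0,L/2)$ with Neumann conditions.

\subsubsection{The inequality up to an exponentially small error}

\begin{proof}[Proof of Theorem \ref{thm:potentials}(1)]
Let $\caG_c$ be the Poincar\'e map of $\partial_t-\partial_{xx}-cV$. We first show that
\begin{equation}\label{eq:trace}
\operatorname{tr}\caG_c\leq\operatorname{tr}\caG_{c^\#}.
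\end{equation}

Take $k=1$ in the proof of Proposition \ref{prop:matrices}, so that $h_1$ is the trace. Use the family $\vect{D}(a)=\diag(\upe^{aV_i})$ with $V_1\leq\dots\leq V_N$. The cone $\caC$ is now generated by $\xi$ and $\sigma_1\xi$, and $\sigma_2=-\sigma_1$ on its span. At a sorted $x$, the operator $\mathcal{T}_\epsilon$ acts on this span as
\[
\exp\Big(\frac{a+b}2(V_{x_1}+V_{x_2})+\epsilon\,\frac{a-b}2(V_{x_1}-V_{x_2})\sigma_1\Big).
\]
The coefficient of $\epsilon\sigma_1$ is nonnegative, so Step 3 remains valid. Hence Corollary \ref{cor:cyclic} holds for this family with the trace in place of the spectral radius.

We discretize as in Proposition \ref{prop:radial}, with subintervals numbered from $L/2$ to $0$. The discretized heat operators converge in Hilbert--Schmidt norm, so the traces converge. Letting $p\to+\infty$ in the Feynman--Kac formula gives \eqref{eq:trace}.

Over a unit time, the kernel of the evolution operator lies between two positive constants that depend only on $L$ and $\|cV\|_\infty$. By Birkhoff's contraction theorem \cite{Birkhoff}, the kernel $g$ of $\caG_c$ satisfies
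\[
\Big|\ln\frac{g(x,y)g(x',y')}{g(x,y')g(x',y)}\Big|\leq C\upe^{-\gamma T}.
\]
Thus $g$ is within a factor $\exp(C\upe^{-\gamma T})$ of a positive kernel of rank one, whose trace equals its spectral radius. It follows that $|\ln\operatorname{tr}\caG_c-\ln\spr\caG_c|\leq2C\upe^{-\gamma T}$. The same holds for $c^\#$, and the claim follows from \eqref{eq:trace}.
\end{proof}

\subsubsection{The counter-example for potentials}

\begin{proof}[Proof of Theorem \ref{thm:potentials}(2)]
Let $\omega=2\pi/T$ and $a=L/2-1$. We use an auxiliary periodic problem for the heat operator. For $|t|<T/3$, the domain is $(0,a)$, with a Neumann condition at $0$ and a Dirichlet condition at $a$. For the rest of the period, it is $(0,a+1)$, with Neumann conditions.

Let $(\lambda,u)$ be the principal eigenpair, so that $\lambda\geq0$. The adjoint eigenfunction is $u(-t,x)$. For $b\in(0,a)$, set
\[
\psi(t)=\int_0^bu(t,x)u(-t,x)\upd x.
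\]
The equation gives
\begin{equation}\label{eq:psi}
\psi'(t)=u(-t,b)\partial_xu(t,b)-u(t,b)\partial_xu(-t,b).
\end{equation}

\begin{proof}[Step 1: for large $a$, some $b$ gives $\psi'(T/4)>0$]
Expanding in Fourier series in time, we have for $0\leq x<a$
\[
u(t,x)=\sum_{j\in\Z}g_j\frac{\cosh(\mu_jx)}{\cosh(\mu_ja)}\upe^{\upi j\omega t},\qquad\mu_j=\sqrt{\upi j\omega-\lambda},
\]
where $\operatorname{Re}\mu_j>0$ for $j\neq0$, and the $g_j$ are the Fourier coefficients of $u(\cdot,a)$. Normalize $g_0=1$. Over one period, $u(\cdot,a)$ is nonnegative and supported in $[T/3,2T/3]$, where $\cos\omega t\leq-\frac12$. Hence $|g_j|\leq1$ for all $j$, and $|g_1|\geq\frac12$.

The time average $\bar u(x)=\cos(\sqrt\lambda x)/\cos(\sqrt\lambda a)$ is positive on $[0,a]$, which forces $\lambda\leq(\pi/2a)^2$. It is thus concave and nonincreasing, and for $b\in[a/3,a/2]$ we get
\[
\bar u(b)\geq1,\qquad|\bar u'(b)|\leq2\bar u(b)/a.
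\]
As $a\to+\infty$, $\mu_j/\sqrt{\upi j\omega}\to1$ uniformly in $j\neq0$. Set $\zeta=g_1\upe^{-\mu_1(a-b)}$. Uniformly in $t$ and in $b\in[a/3,a/2]$, we have $\zeta\to0$ and
\[
u(t,b)=\bar u(b)+O(|\zeta|),\qquad\partial_xu(t,b)=\bar u'(b)+2\operatorname{Re}\big(\mu_1\zeta\upe^{\upi\omega t}\big)+o(|\zeta|).
\]
Substituting in \eqref{eq:psi} gives
\[
\psi'(t)=\bar u(b)\big(-4\operatorname{Im}(\mu_1\zeta)\sin\omega t+o(|\zeta|)\big).
\]
Since $\operatorname{Im}\mu_1\to\sqrt{\omega/2}$, for large $a$ the argument of $\mu_1\zeta$ takes every value as $b$ varies in $[a/3,a/2]$. We choose $b$ so that it equals $-\pi/2$. Then $\psi'(T/4)>0$.
\end{proof}

\begin{proof}[Step 2: construction of $c$ and $V$]
Let $c_0$ be the periodic function equal to $2$ for $|t|<T/4$, to $1$ for $T/4<|t|<T/3$, and to $0$ for $T/3<|t|\leq T/2$. Let $c$ be obtained from $c_0$ by exchanging its values on $(T/4-h,T/4)$ and $(T/4,T/4+h)$. Then $c^\#=c_0$. By Step 1, for small $h>0$,
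\[
\int_0^Tc\psi>\int_0^Tc^\#\psi.
\]

Add the potential $\eta c(t)\chi_{x<b}$ to the auxiliary problem. The derivative of the principal eigenvalue at $\eta=0$ is
\[
-\int_0^Tc\psi\ \Big/\int_0^T\!\!\int u(t,x)u(-t,x)\upd x\upd t,
\]
and likewise for $c^\#$. For some small $\eta>0$, the eigenvalue is therefore strictly smaller with $c$ than with $c^\#$.

Let $V=\eta\chi_{x<b}-K\chi_{x>a}$, which is nonincreasing on $[0,L/2]$. Both $c$ and $c^\#$ are step functions that are positive exactly for $|t|<T/3$. As $K\to+\infty$, the Poincar\'e kernels associated with $cV$ and $c^\#V$ decrease to those of the two perturbed auxiliary problems. Hence $\lambda_{1,\upp}(cV)<\lambda_{1,\upp}(c^\#V)$ for large $K$.

The principal eigenvalue is continuous under bounded $L^1$ convergence of potentials, and rearrangement is continuous in $L^1$. So the strict inequality persists when $c$ and $V$ are replaced by close enough smooth approximations, with $c$ positive and $V$ symmetric decreasing. Adding a constant to $V$ shifts both eigenvalues by the same amount, so $V$ can be taken positive.
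\end{proof}

The counter-example is complete.
\end{proof}

\begin{rem}
The counter-example combines a moving wall with a weak potential far from the wall. By \eqref{eq:trace}, the traces of the Poincar\'e maps are ordered as expected in this example, while their spectral radii are ordered the other way. This is why Theorem \ref{thm:FK} requires Proposition \ref{prop:words} for all $k$, and not only for $k=1$.
\end{rem}

\subsubsection{The counter-example for systems}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
Let $\vect{D}=\diag(7-2i)_{i\in[3]}$. Let $\vect{L}$ have diagonal entries $-i^2$ and off-diagonal entries $\varepsilon>0$. For $j\in[3]$, let $r_j=\pi/(2\sqrt j)$, so that the first Dirichlet eigenvalue of $(-r_j,r_j)$ is $j$.

On this interval, the normalized principal eigenfunction of the self-adjoint operator $\vect{D}\Delta+\vect{L}$ is $\Phi_j=\phi_j\vect{p}_j$. Here $\phi_j$ is the scalar Dirichlet eigenfunction, extended by zero, and $\vect{p}_j$ is the unit Perron--Frobenius eigenvector of $\vect{L}-j\vect{D}$. Let $\Lambda_j$ be the associated eigenvalue.

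The diagonal entries of $\vect{L}-j\vect{D}$ are $j^2-7j-(i-j)^2$. Hence
\[
\vect{p}_j=e_j+\varepsilon\sum_{i\neq j}(i-j)^{-2}e_i+O(\varepsilon^2),
\]
and the three scalar products $o_{ij}=\langle\Phi_i,\Phi_j\rangle$, $i<j$, are of exact order $\varepsilon$. Fix $\varepsilon$ so small that $o_{13}>o_{12}o_{23}$.

Let $r$ take the values $r_1,r_2,r_3$ in turn, each during a time $T/3$. Then $r^\#$ takes the values $r_1,r_2,r_3,r_2$ in turn. As $T\to+\infty$, each of the semigroups that make up the Poincar\'e maps, once normalized, converges in norm to the projection onto some $\Phi_j$. After division by $\upe^{T(\Lambda_1+\Lambda_2+\Lambda_3)/3}$, the spectral radii therefore converge to $o_{12}o_{23}o_{13}$ for $r$ and to $o_{12}^2o_{23}^2$ for $r^\#$. The first limit is the larger one, which proves the theorem for large $T$.
\end{proof}

\end{document}
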